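\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\roman*)}, ref=(\roman*)}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{Mainthm}{Theorem}
\newtheorem{Maincor}[Mainthm]{Corollary}
\newtheorem*{RestateOne}{Theorem \ref{thm:Schreier}}
\newtheorem*{RestateTwo}{Theorem \ref{thm:Spheres}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Schreier's problem for volume-preserving homeomorphisms]{On Schreier's problem for groups of volume-preserving homeomorphisms}
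\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension at least three. We prove that every countable set of volume-preserving homeomorphisms of $M$ with zero mass flow lies in a finitely generated group of such homeomorphisms. For spheres of these dimensions, we show that the group of volume- and orientation-preserving homeomorphisms is strongly distorted. Consequently, all its elements of infinite order are distorted and all its isometric actions have bounded orbits. For the two-sphere, about which Le Roux and Mann asked, the first statement is false.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

A group has the \emph{Schreier property} if each of its countable subsets is contained in a finitely generated subgroup. The name comes from Problem 111 of the Scottish Book \cite{Scottish}, in which Schreier asked about the infinite symmetric group and the homeomorphism group of the interval. Both have the property, by theorems of Galvin \cite{Galvin} and of Le Roux and Mann \cite{LeRouxMann}, who also proved it for the identity component of the homeomorphism group of any closed manifold. Such proofs shrink the given transformations until they all fit side by side, which cannot be done if a finite volume has to be preserved. Le Roux and Mann left the conservative case open, and asked explicitly about area-preserving homeomorphisms of the two-sphere. In this note, we decide whether the identity component of the group of volume-preserving homeomorphisms has the Schreier property for all closed manifolds of dimension at least three, and for all closed orientable surfaces.

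To state the results, we need some notation. Throughout, $M$ is a closed connected smooth manifold of dimension $d$, and $\mu$ is the measure given by a smooth positive density. We write $\Homeo_0(M,\mu)$ for the identity component of the group of homeomorphisms of $M$ preserving $\mu$. The \emph{mass flow} is a surjective homomorphism
\[\theta\colon \Homeo_0(M,\mu)\rightarrow H_1(M;\RR)/\Gamma,\]
where $\Gamma$ is a discrete subgroup (see \cite{Fathi}). We denote its kernel by $\K(M)$. If $H_1(M;\RR)=0$, then $\K(M)$ is the whole of $\Homeo_0(M,\mu)$.

\begin{Mainthm}\label{thm:Schreier}
Suppose that $d\geq 3$. Then, there exists an integer $k$ such that every countable subset of $\K(M)$ is contained in a subgroup of $\K(M)$ with $k$ generators.
\end{Mainthm}

On a sphere, even the words expressing the given elements can be chosen in advance.

\begin{Mainthm}\label{thm:Spheres}
Suppose that $d\geq 3$, and let $G$ be the group of volume- and orientation-preserving homeomorphisms of $S^d$. Then, there exist an integer $k$ and words $W_1,W_2,\dots$ in $k$ letters such that for every sequence $(g_n)$ in $G$, there is $t\in G^k$ with $g_n=W_n(t)$ for all $n$.
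\end{Mainthm}

In particular, $G$ is \emph{strongly distorted}, meaning that every sequence $(g_n)$ lies in a subgroup with a fixed number of generators, with the length of $g_n$ bounded in terms of $n$ alone. For the full homeomorphism group of a sphere, this is a theorem of Calegari and Freedman \cite{CalegariFreedman}. Their result that all elements of infinite order are distorted, and Cornulier's strong boundedness theorem from the appendix of their article, thus remain true in the presence of an invariant volume when $d\geq 3$ (Corollary \ref{cor:Distortion}).

Theorem \ref{thm:Schreier} leads to the following classification.

\begin{Maincor}\label{cor:Classification}
Suppose that $d\geq 3$, or that $M$ is an orientable surface. Then, $\Homeo_0(M,\mu)$ has the Schreier property if and only if $d\geq 3$ and $H_1(M;\RR)=0$.
\end{Maincor}

The negative statement for $S^2$ answers the question of Le Roux and Mann for homeomorphisms. It is a short deduction from the non-perfectness theorem of Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite{CGHS}, and nearly all of our work goes into the positive statements. Le Roux and Mann also asked about diffeomorphisms, which we do not treat.

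Both theorems are proved in Section \ref{section:Proofs}. The main step is to express any number of homeomorphisms of a ball in terms of $31$ homeomorphisms of a ball of comparable size (Proposition \ref{prop:Compression}). We first do this measurably and up to a small error, using a genericity theorem of Ben Yaacov, Berenstein and Melleray \cite{BBM}. What remains fixes a totally disconnected compact set of almost full measure. We write it as an infinite product of homeomorphisms whose supports shrink to that set, and these supports are small enough to be placed side by side. Two classical devices appear along the way: the use of commutators to extract one factor from a product with disjoint supports \cite{Galvin, CalegariFreedman, Avila, LeRouxMann}, and the decomposition of a homeomorphism along alternate shells \cite{CalegariFreedman}. Applications, and the cases where the Schreier property fails, are discussed in Section \ref{section:Examples}.

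\section{Finitely generated overgroups}\label{section:Proofs}

In this section, $d\geq 3$, and $\mu$ also denotes the Lebesgue measure on $\RR^d$. For an open subset $U$ of $\RR^d$ or of $M$, let $G(U)$ be the group of $\mu$-preserving homeomorphisms with compact support in $U$. A \emph{ball} is a round Euclidean ball, open unless we say otherwise, and $\lambda B$ is the ball with the same centre as $B$ and $\lambda$ times its radius. A \emph{cell} is an open set diffeomorphic to $\RR^d$. A \emph{word} is an element of a free group, $[a,b]=aba^{-1}b^{-1}$, and tuples are multiplied coordinatewise. We will use without comment that if $f_n\in G(U_n)$, where the $U_n$ are pairwise disjoint and their diameters tend to $0$, then $\prod_n f_n$ converges uniformly to a $\mu$-preserving homeomorphism.

We rely on the following known results.

\begin{enumerate}[label=(\Alph*), ref=(\Alph*)]
\item\label{fact:OU} (Oxtoby and Ulam \cite{OxtobyUlam}, see also \cite{Fathi}.) Let $T$ be a compact connected smooth manifold. Consider two finite Borel measures on $T$ with the same mass, with full support, without atoms, and vanishing on $\partial T$. Then, some homeomorphism of $T$ fixing $\partial T$ pointwise sends one to the other.

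\item\label{fact:Fathi} (Fathi \cite{Fathi}.) For every ball $B$, the group $G(B)$ is perfect. For every open cover of $M$, the group $\K(M)$ is generated by the subgroups $G(U)$, where $U$ is a cell contained in a member of the cover.

\item\label{fact:Lusin} (Alpern and Edwards \cite{AlpernEdwards}, see also \cite{AlpernPrasad}, Chapter 10.) Let $t$ be a measurable measure-preserving automorphism of a closed cube, and let $\varepsilon>0$. Then, $t$ agrees, outside a set of measure less than $\varepsilon$, with a measure-preserving homeomorphism of the cube fixing its boundary pointwise.

\item\label{fact:BBM} (Ben Yaacov, Berenstein and Melleray \cite{BBM}.) Let $Y$ be a standard atomless probability space. Give $\Aut(Y)$ its usual Polish topology, and let $\partial(g,h)$ be the measure of $\{y\mid g(y)\ne h(y)\}$. For every $n$, there exists $a\in \Aut(Y)^n$ such that the $\partial$-closure of its diagonal conjugacy class is comeagre in $\Aut(Y)^n$.

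\item\label{fact:Disc} (The disc theorem \cite{Moise, Kirby, Quinn}.) Let $C$ be a finite disjoint union of closed balls in a ball $B$. Every orientation-preserving topological embedding of a neighbourhood of $C$ into $B$ agrees on $C$ with a homeomorphism with compact support in $B$.

\item\label{fact:Handle} (Smoothing of $1$-handles; see \cite{Moise, Munkres} for $d=3$, \cite{FreedmanQuinn}, Section 8.1, for $d=4$, and \cite{KirbySiebenmann} for $d\geq 5$.) Let $\gamma\subset\RR^d$ be a compact smooth arc, and let $c$ be a homeomorphism of $\RR^d$ equal to the identity near $\partial\gamma$. There is a homeomorphism $s$, with compact support in any prescribed neighbourhood of $c(\gamma\setminus\partial\gamma)$, such that $sc$ is a smooth embedding near $\gamma$.
\end{enumerate}

Our first lemma allows us to perform topological constructions first and to correct the volume afterwards.

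\begin{lemma}\label{lemma:Correction}
Let $V$ be a connected open set of finite measure, let $C$ be a relatively closed subset of $V$ such that $V\setminus C$ is connected, and let $\varphi$ be a homeomorphism with compact support in $V$.
\begin{enumerate}
\item\label{item:Germ} If $\varphi$ preserves $\mu$ on a neighbourhood of $C$, then some $f\in G(V)$ agrees with $\varphi$ near $C$.
\item\label{item:Fill} If $\varphi(C)$ is contained in a connected open set $Z\subseteq V$ with $\mu(Z)>\mu(C)$, then $f(C)\subseteq Z$ for some $f\in G(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a measure $\nu$ on $V$ by $\nu(E)=\mu(\varphi(E))$.

In case \ref{item:Germ}, $\nu$ and $\mu$ agree outside a compact subset of $V\setminus C$. This subset lies in the interior of a compact connected $d$-dimensional submanifold $T\subset V\setminus C$. As $\nu(V)=\mu(V)$, we have $\nu(T)=\mu(T)$. By \ref{fact:OU}, there is a homeomorphism $\psi$ supported in $T$ such that $\nu(\psi(E))=\mu(E)$ for all $E$, and we take $f=\varphi\psi$.

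In case \ref{item:Fill}, put $O=\varphi^{-1}(Z)$, and choose a neighbourhood $C'\subsetneq O$ of $C$, closed in $V$, with $\mu(C')<\nu(O)$. Choose a compact connected $d$-dimensional submanifold $T\subset O$, whose interior contains $C'\cap\supp\varphi$, such that $T\not\subseteq C'$, $\nu(T)>\mu(C')$ and $\nu(\partial T)=0$. The last condition is obtained by moving $\partial T$ in a collar. Let $\nu'$ be the measure of mass $\nu(T)$ on $T$ that equals $\mu$ on $T\cap C'$ and a positive multiple of $\mu$ on $T\setminus C'$. By \ref{fact:OU}, there is $\psi$ supported in $T$ with $\nu(\psi(E))=\nu'(E)$ for $E\subseteq T$. Then, $\varphi\psi$ preserves $\mu$ on $C'$ and sends $C$ into $Z$, so we conclude by \ref{item:Germ}.
\end{proof}

Since we will multiply infinitely many identities together, we need them to involve the same words. This uniformity has its source in the next lemma.

\begin{lemma}\label{lemma:Commutators}
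There exist $\kappa\geq 1$ and $R\geq 1$ such that for every ball $B$, each element of $G(B)$ is a product of $\kappa$ commutators of elements of $G(RB)$.
\end{lemma}
\begin{proof}
Let $B$ be the unit ball, and let $P_r$ be the Polish group of $\mu$-preserving homeomorphisms supported in the closure of $rB$. Let $A_n$ be the set of elements of $P_1$ that are products of $n$ commutators in $P_2$. These sets are analytic and symmetric, and they cover $P_1$ by \ref{fact:Fathi}. One of them is not meagre, so by Pettis's theorem, some $A_\kappa$ is a neighbourhood of the identity in $P_1$. It contains $G(\varepsilon B)$ for small $\varepsilon$. Conjugating by similarities, we obtain the result with $R=3/\varepsilon$.
\end{proof}

We can now deal with homeomorphisms whose supports occupy a small part of the available room.

\begin{lemma}\label{lemma:SmallSupport}
For every $m$, there exist $\eta>0$ and words $\omega_1,\dots,\omega_m$ in four letters with the following property. Let $U\subset\RR^d$ be a bounded connected open set containing a ball $V$, and let $W\subseteq U$ be a finite disjoint union of cells with $\mu(W)\leq\eta\mu(V)$. Then, for all $f_1,\dots,f_m\in G(W)$, there is $t\in G(U)^4$ such that $f_i=\omega_i(t)$ for all $i$.
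\end{lemma}
\begin{proof}
Put $L=m\kappa$ and $p=2L^2$. Let $\rho\in G(V)$ act on $\frac12V$ as a rotation of order $p$, and let $\beta$ be a ball such that the sets $\rho^a(R\beta)$, for $0\leq a<p$, are pairwise disjoint subsets of $\frac12V$. We make these choices once and transport them by similarities, so that $\eta=\mu(\beta)/(2\mu(V))$ depends only on $m$.

The supports of the $f_i$ lie in a finite disjoint union $C\subset W$ of smoothly embedded closed discs. The set $U\setminus C$ is connected, and a compactly supported diffeomorphism of $U$ sends $C$ into $\beta$. By Lemma \ref{lemma:Correction}\ref{item:Fill}, so does some $h\in G(U)$. By Lemma \ref{lemma:Commutators}, there are $a_s,b_s\in G(R\beta)$, for $1\leq s\leq L$, such that
\[hf_ih^{-1}=\prod_{s=(i-1)\kappa+1}^{i\kappa}[a_s,b_s].\]
Put $u=\prod_s\rho^sa_s\rho^{-s}$ and $v=\prod_s\rho^{Ls}b_s\rho^{-Ls}$. The element $\rho^{-s}u\rho^s$ is supported in balls $\rho^a(R\beta)$ with $|a|<L$, and $\rho^{-Ls}v\rho^{Ls}$ in balls $\rho^{La}(R\beta)$ with $|a|<L$. The only ball in both families is $R\beta$, so
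\[[a_s,b_s]=[\rho^{-s}u\rho^s,\rho^{-Ls}v\rho^{Ls}].\]
Thus, $f_i$ is a word in $t=(h,\rho,u,v)$ that depends only on $m$ and $i$.
\end{proof}

For large supports, we begin by forgetting the topology.

\begin{lemma}\label{lemma:Measurable}
Let $X$ be a standard atomless probability space. For every $m$ and every $\delta>0$, there exist words $w'_1,\dots,w'_m$ in seven letters such that for all $g_1,\dots,g_m\in\Aut(X)$, there is $t\in\Aut(X)^7$ with $\partial(g_i,w'_i(t))<\delta$ for all $i$.
\end{lemma}
\begin{proof}
Put $n=3m$, fix an integer $q>\max(n,12/\delta)$, and let $J=\{0,\dots,q-1\}$. Write $X=Y\times J$ and $Y=Y'\times J$, and let $\sigma$ exchange the two factors $J$. We call the sets $X_a=Y\times\{a\}$ \emph{rows} and the sets $\sigma(X_a)$ \emph{columns}. Let $E=\Aut(Y)^q$ be the group preserving every row.

We claim that $\Aut(X)=E\sigma E\sigma E$. Given $g$, cut each set $X_a\cap g^{-1}(X_b)$ into $q$ parts of equal measure, and choose $h_1\in E$ sending these parts into the $q$ different columns. Then, $h_1g^{-1}(X_b)$ meets each column in a set of measure $q^{-2}$, so some $h_2\in\sigma E\sigma$ sends $h_1g^{-1}(X_b)$ to $X_b$ for all $b$. This means that $h_2h_1g^{-1}\in E$, which proves the claim.

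The $g_i$ are therefore expressed in terms of $\sigma$ and of a tuple $e\in E^n$. Take $a=(a_1,\dots,a_n)$ as in \ref{fact:BBM}, and put $\bar a=(a_i\times\id)_i\in E^n$. Applying \ref{fact:BBM} in each row, we see that the tuples that are coordinatewise within $1/q$ of an $E$-conjugate of $\bar a$ form a comeagre subset of the Polish group $E^n$. Hence, $e$ is a product of two such tuples.

It remains to approximate $\bar a$ by fixed words in three elements. Let $u\in E$ act as $a_i$ on $X_i$ for $1\leq i\leq n$, and trivially on the other rows. Let $\pi_1,\pi_2$ generate the symmetric group of $J$, acting on $Y\times J$ through the second factor. The commutator of $u$ with the transposition $(0\ i)$ acts as $a_i$ on $X_i$, as $a_i^{-1}$ on $X_0$, and trivially elsewhere. A product of $q-1$ of its conjugates by permutations fixing $0$ therefore agrees with $a_i\times\id$ outside $X_0$.

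Let $t$ consist of $\sigma$ and of the two relevant conjugates of $(u,\pi_1,\pi_2)$. In the expression of each $g_i$, we have replaced six factors by words in $t$, each with an error of at most $2/q$. As $\partial$ is bi-invariant, the total error is less than $\delta$.
\end{proof}

To bring the error terms within reach of Lemma \ref{lemma:SmallSupport}, we must pass from supports of small measure to supports in \emph{cells} of small measure. This is the purpose of the next lemma. In dimension three, its proof uses finger moves in the way Burago, Ivanov and Polterovich do in \cite{BIP}.

\begin{lemma}\label{lemma:ThreeCells}
Let $B_1,\dots,B_n$ be disjoint closed balls in a ball $P$, let $H_l\subset \Int B_l$ be a closed ball concentric with $B_l$, and put $\Omega=P\setminus\bigcup_lH_l$. Let $c_1,\dots,c_m\in G(P)$ be the identity near $\bigcup_lB_l$. Then, there exist cells $W_1,W_2,W_3\subset\Omega$ such that
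\[c_i\in G(W_1)\,G(W_2)\,G(W_3)\,G\Big(\bigcup\nolimits_l(\Int B_l\setminus H_l)\Big)\qquad\text{for all } i.\]
\end{lemma}
\begin{proof}
An \emph{arc system} will be a union of $n$ disjoint smooth arcs, properly and neatly embedded in $\overline\Omega$, the $l$-th of which joins $\partial H_l$ to $\partial P$. If $A$ is an arc system, then $\Omega\setminus A$ is a cell, since a regular neighbourhood of the union of $H_l$ and its arc is a disc attached to $\partial P$ along a $(d-1)$-disc. As $d\geq 3$, any compact set of dimension at most one is disjoint from some arc system. All isotopies of arcs below are stationary near the endpoints.

Fix an arc system $A$ meeting each $B_l$ in a radial segment, and an arc system $A'$ disjoint from $A$ and from all the $c_i(A)$. Let $c$ be one of the $c_i$. By \ref{fact:Handle}, there is a homeomorphism $s$ with compact support in $\Omega\setminus A'$ such that $sc$ is a smooth embedding near $A$. The arc system $sc(A)$ is homotopic to $A$ because $\Omega$ is simply connected, and it is therefore isotopic to $A$. For $d\geq 4$, this is general position. For $d=3$, it is the light bulb trick: a crossing with the $l$-th arc can be changed by sliding the other strand along that arc and around $H_l$.

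\emph{Step 1: avoiding $A'$.} If $d\geq 4$, a generic isotopy $(A_t)$ from $sc(A)$ to $A$ misses $A'$. If $d=3$, it crosses $A'$ finitely many times. In that case, we claim that at every other time $t$, the system $sc(A)$ is isotopic in the complement of $A'$ to the result of pushing fingers of $A_t$ across $A'$, along finitely many disjoint guiding arcs from $A_t$ to $A'$. This follows by induction on the number of crossings. Between two crossings, the isotopy extends to an ambient isotopy of $\Omega\setminus A'$, which carries the guiding arcs along. A crossing takes place in a small ball, which the guiding arcs avoid after a perturbation, and it is undone by one more short finger in that ball.

Apply this at the final time, and choose an arc system $A''$ missing the guiding arcs obtained for all of $c_1,\dots,c_m$. The finger moves on $A$ form an isotopy of arcs, supported near the guiding arcs. Its velocity field extends to a divergence-free vector field supported there, so the moves are realised by a diffeomorphism $f\in G(\Omega\setminus A'')$. When $d\geq 4$, we take $f=\id$ and $A''=A'$. In all cases, $f(A)$ misses $A'$, and isotopy extension gives a diffeomorphism $\varphi$, compactly supported in $\Omega\setminus A'$, such that $sc=\varphi f$ on $A$.

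\emph{Step 2: the normal direction.} The map $\psi=(\varphi f)^{-1}sc$ is a diffeomorphism near $A$, fixes $A$ pointwise, and is the identity near its endpoints. Along each arc, its derivative on the normal bundle defines an element of $\pi_1(\mathrm{SO}(d-1))$. Let $\tau$ rotate each sphere concentric with $H_l$ in the shell $\Int B_l\setminus H_l$ about the axis containing $A\cap B_l$, following a loop in this class as the radius increases. We can take $\tau$ smooth and compactly supported in the shells, and it preserves $\mu$. By the uniqueness of tubular neighbourhoods, $\psi\tau^{-1}$ agrees near $A$ with a diffeomorphism $s'$ compactly supported in $\Omega$ and in an arbitrarily thin neighbourhood of $A$. Thus, near $f(A)$, we have
\[c\tau^{-1}f^{-1}=s^{-1}\varphi\,(fs'f^{-1}).\]

The left-hand side preserves $\mu$, and the right-hand side has compact support in $\Omega\setminus A'$ if that neighbourhood is thin enough. By Lemma \ref{lemma:Correction}\ref{item:Germ}, some $f'\in G(\Omega\setminus A')$ agrees with both near $f(A)$. Then, $f''=(f'f)^{-1}c\tau^{-1}$ is the identity near $A$, so it belongs to $G(\Omega\setminus A)$. We have $c=f'ff''\tau$, and the cells $\Omega\setminus A'$, $\Omega\setminus A''$ and $\Omega\setminus A$ do not depend on $i$.
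\end{proof}

Let us call a compact set $K\subset\RR^d$ \emph{admissible} if $K=\bigcap_{\ell}N_\ell$, where $N_{\ell+1}\subset\Int N_\ell$ and $N_\ell$ is a finite disjoint union of closed balls of diameter at most $2^{-\ell}$, all of which meet $K$. Admissible sets are nowhere dense. If $F$ is closed and $P$ is a ball, then $F\cap P$ contains admissible sets of measure arbitrarily close to $\mu(F\cap P)$. Indeed, Vitali's covering theorem gives nested unions of small balls in $P$ that lose as little measure as we wish. We intersect them with $F$ and discard the balls that miss the resulting set.

\begin{lemma}\label{lemma:OneShell}
Let $K$ be admissible, and let $P$ be a ball that meets $K$ and whose boundary does not. Let $N\subset P$ be a finite disjoint union of closed balls with $K\cap P\subset\Int N$, and let $r_1,\dots,r_m\in G(P)$ fix $K$ pointwise. Then, there exist a finite disjoint union of closed balls $H\subset\Int N$ with $K\cap P\subset\Int H$, cells $W_1,W_2,W_3\subset P\setminus H$, and elements $r'_i\in G(\Int N)$ fixing $K$ pointwise, such that
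\[r_ir'_i\in G(W_1)\,G(W_2)\,G(W_3)\qquad\text{for all } i.\]
\end{lemma}
\begin{proof}
As the $r_i$ fix $K$, for large $\ell$ each ball of $N_\ell$ meeting $K\cap P$ lies, together with its images under the $r_i^{-1}$, in the interior of a single ball of $N$. Let $B_1,\dots,B_n$ be the balls of $N_{\ell+1}$ meeting $K\cap P$. Applying \ref{fact:Disc} and Lemma \ref{lemma:Correction}\ref{item:Germ} in each ball of $N$, we find $e_i\in G(\Int N)$ that agrees with $r_i^{-1}$ near $\bigcup_lB_l$. Choose slightly smaller concentric closed balls $H_l$ whose interiors still cover $K\cap P$, and let $H$ be their union. Lemma \ref{lemma:ThreeCells} applies to the elements $c_i=r_ie_i$. If $\tau_i$ is the last factor that it provides, we can take $r'_i=e_i\tau_i^{-1}$.
\end{proof}

Iterating this lemma gives the key step of the proof.

\begin{prop}\label{prop:Compression}
For every $m$, there exist words $w_1,\dots,w_m$ in $31$ letters such that for every ball $B$ and all $f_1,\dots,f_m\in G(B)$, there is $t\in G(2dB)^{31}$ with $f_i=w_i(t)$ for all $i$.
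\end{prop}
\begin{proof}
We may assume that $B$ is the unit ball. The ball $P_0=dB$ contains the cube $[-1,1]^d$. Fix a ball $V_0\subset 2dB\setminus \overline{P_0}$, take $\eta$ from Lemma \ref{lemma:SmallSupport}, and put $\delta=\eta\mu(V_0)$. Apply Lemma \ref{lemma:Measurable} to the restrictions of the $f_i$ to the cube, and then use \ref{fact:Lusin} to replace the seven automorphisms by homeomorphisms, with an error that is small compared with the lengths of the words. We obtain words $w'_i$, depending only on $m$, and $t'\in G(P_0)^7$, such that the elements
\[r_{i,0}=w'_i(t')^{-1}f_i\in G(P_0)\]
have a common fixed set whose complement has measure less than $\delta$. They therefore fix pointwise a non-empty admissible set $K\subset P_0$ with $\mu(P_0\setminus K)<\delta$.

Put $Q_{-1}=Q_0=2dB$. We will construct open neighbourhoods $P_j$ and $Q_j$ of $K$, each a finite union of balls with disjoint closures, and elements $r_{i,j}\in G(P_j)$ fixing $K$ pointwise. We require that for all $j\geq 0$:
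\begin{enumerate}
\item\label{item:Nested} $\overline{Q_{j+1}}\subset P_{j+1}$ and $\overline{P_{j+1}}\subset P_j\cap Q_j$, and the balls of $P_{j+1}$ meet $K$ and have diameter at most $2^{-j}$;
\item\label{item:Room} each ball of $Q_{j-1}$ contains a ball $V$, disjoint from $P_j$, with $\mu(P_j\setminus K)\leq\eta\mu(V)$;
\item\label{item:Factors} the elements $x_{i,j}=r_{i,j}r_{i,j+1}$ lie in $G(W_{1,j})G(W_{2,j})G(W_{3,j})$, where each $W_{\alpha,j}$ is a finite disjoint union of cells in $P_j\setminus\overline{Q_{j+1}}$.
\end{enumerate}
Condition \ref{item:Room} holds for $j=0$. Suppose that $P_j$, $Q_j$ and the $r_{i,j}$ are known. In each ball of $Q_j$, choose a ball $V$ whose closure misses $K$. For large $\ell$, the set $N_\ell$ lies in $P_j\cap Q_j$ and misses all these balls, and $\mu(N_\ell\setminus K)\leq\eta\mu(V)$ for each of them. Fix such an $\ell\geq j$ and put $P_{j+1}=\Int N_\ell$, so that \ref{item:Room} holds for $j+1$. Now apply Lemma \ref{lemma:OneShell} in each ball $P$ of $P_j$, with $N=N_\ell\cap P$. Let $Q_{j+1}$ be the union of the interiors of the sets $H$, and let $r_{i,j+1}$ be the product of the elements $r_i'$. Then, \ref{item:Nested} and \ref{item:Factors} hold for $j$.

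Put $U_j=Q_{j-1}\setminus\overline{Q_{j+1}}$. Each component of $U_j$ is a ball of $Q_{j-1}$ with finitely many closed balls removed, and contains the ball $V$ given by \ref{item:Room}. Moreover, $W_{\alpha,j}\subseteq U_j$ and $\mu(W_{\alpha,j})\leq\mu(P_j\setminus K)$. We can thus apply Lemma \ref{lemma:SmallSupport} three times in each component. This yields $T_j\in G(U_j)^{12}$ such that
\[x_{i,j}=\bar\omega_i(T_j),\]
where $\bar\omega_i$ is the product of three copies of $\omega_i$ in separate letters. This word is the same for all components and all $j$.

The sets $U_0,U_2,U_4,\dots$ are pairwise disjoint, as are $U_1,U_3,\dots$, and the diameters of their components tend to $0$. Hence, $T^+=\prod_jT_{2j}$ and $T^-=\prod_jT_{2j+1}$ are well-defined elements of $G(2dB)^{12}$. From $r_{i,j}=x_{i,j}r_{i,j+1}^{-1}$, we get
\[r_{i,0}=(x_{i,0}x_{i,2}\cdots x_{i,2n-2})\;r_{i,2n}\;(x_{i,1}x_{i,3}\cdots x_{i,2n-1})^{-1}.\]
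By \ref{item:Nested}, $r_{i,2n}$ tends uniformly to the identity. Passing to the limit, we find
\[f_i=w'_i(t')\,\bar\omega_i(T^+)\,\bar\omega_i(T^-)^{-1},\]
which is a word in $7+12+12$ letters.
\end{proof}

Proposition \ref{prop:Compression} lets us store any finite number of homeomorphisms in a region of prescribed size. To store a sequence, we use infinitely many such regions. Let us fix a ball $V$ in a volume-preserving chart of $M$, and note that $G(V)\leq\K(M)$.

\begin{lemma}\label{lemma:Sequence}
There exist balls $\beta_1,\beta_2,\dots$ in $V$ with the following property. For every sequence of integers $(m_n)$, there are words $w_{n,i}$ in $63$ letters, for $1\leq i\leq m_n$, such that for every family of elements $f_{n,i}\in G(\beta_n)$, there is $t\in G(V)^{63}$ with $f_{n,i}=w_{n,i}(t)$ for all $n$ and $i$.
\end{lemma}
\begin{proof}
Let $\rho\in G(V)$ act on $\frac12V$ as a rotation of infinite order about an axis of codimension two. Choose $s_n>0$, with $s_1<1/10$ and $s_{n+1}<s_n/10$, such that some power $\rho_n$ of $\rho$ rotates $\frac12V$ through the angle $2s_n$. Fix a rotation-invariant circle in $\frac12V$ around the axis. Let $O_n\subset\frac12V$ be a ball centred at its point of angle $s_n$, so small that the angular coordinate stays within $s_n/10$ of $s_n$ on $O_n$. The balls $O_n$ are pairwise disjoint, and so are the balls $O'_n=\rho_n^{-1}(O_n)$.

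If $\rho_n(O'_l)$ meets $O_j$, then $|2s_n-s_l-s_j|\leq(s_l+s_j)/10$, and so $1.8s_n<s_l+s_j<2.3s_n$. This forces $j=l=n$.

Define $\beta_n$ by $2dR\beta_n=O_n$. By Lemma \ref{lemma:Commutators} and Proposition \ref{prop:Compression}, there is $t_n\in G(O_n)^{31}$ such that each $f_{n,i}$ is a product of $\kappa$ commutators $[a(t_n),b(t_n)]$, where the words $a,b$ that occur depend only on $m_n$ and $i$. Put $u=\prod_nt_n$ and $v=\prod_n\rho_n^{-1}t_n\rho_n$. By the previous paragraph, for all words $a$ and $b$, we have
\[[a(t_n),b(t_n)]=[a(u),\rho_nb(v)\rho_n^{-1}].\]
We can thus take $t=(u,v,\rho)$.
\end{proof}

We now have everything needed for our first theorem.

\begin{RestateOne}
Suppose that $d\geq 3$. Then, there exists an integer $k$ such that every countable subset of $\K(M)$ is contained in a subgroup of $\K(M)$ with $k$ generators.
\end{RestateOne}
\begin{proof}
Choose finitely many divergence-free vector fields, each supported in a cell, that span the tangent space at every point of $M$. Let $D\subset\K(M)$ consist of their flows at the times $1$ and $\sqrt2$. A closed set that is invariant under $\langle D\rangle$ is invariant under these flows, and is therefore open. Hence, $\langle D\rangle$ acts minimally on $M$, and for each $n$, the sets $\gamma(\beta_n)$ with $\gamma\in\langle D\rangle$ cover $M$.

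Let $(g_n)$ be a sequence in $\K(M)$. By \ref{fact:Fathi}, we can write
\begin{equation}\label{eq:Fragmentation}
g_n=\prod_{i=1}^{m_n}\gamma_{n,i}f_{n,i}\gamma_{n,i}^{-1},\qquad \gamma_{n,i}\in\langle D\rangle,\quad f_{n,i}\in G(\beta_n).
\end{equation}
By Lemma \ref{lemma:Sequence}, all the $g_n$ lie in a subgroup of $\K(M)$ with $|D|+63$ generators.
\end{proof}

The words obtained in this proof depend on $(g_n)$ only through the integers $m_n$ and the elements $\gamma_{n,i}$. To remove this dependence on a sphere, we need a version of Fathi's fragmentation in which the number of factors and their supports are fixed.

\begin{lemma}\label{lemma:BoundedFragmentation}
Let $U=(0,1)^d$. For every $\varepsilon>0$, there are open boxes $U_1,\dots,U_L\subset U$ of diameter less than $\varepsilon$ such that $G(U)=G(U_1)\cdots G(U_L)$.
\end{lemma}
\begin{proof}
Write $U_{<a}$ for the set of points of $U$ with first coordinate less than $a$, and similarly for other inequalities. We will show that
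\[G(U)=G(U_{<0.9})\,G(U_{>0.1})\,G(U_{<0.9})\,G(U_{>0.1}).\]
After an affine change of coordinates, this applies to any box and any coordinate direction, so the lemma will follow by iteration.

Let $g\in G(U)$, and put $Y=U_{\leq0.1}$, $C=U_{\geq0.9}$ and $Z=g(U\setminus Y)$. Let $\Lambda$ be the intersection of $U_{>0.8}$ with a thin open collar of $\partial U$ on which $g$ is the identity. The open set $Z$ is connected and contains $\Lambda$, and $\mu(Z\cap U_{>0.2})\geq 0.7$. Choose finitely many balls in $Z\cap U_{>0.2}$ whose union has measure greater than $0.1$, and join them to $\Lambda$ by a finite union $\Delta\subset Z$ of polygonal arcs.

Pushing in the direction of the first coordinate, we can move $\Delta$ into $U_{>0.1}$ by a homeomorphism with compact support in $U_{<0.2}$. The set $\Delta$ has measure zero and does not disconnect $U_{<0.2}$, so by Lemma \ref{lemma:Correction}\ref{item:Fill}, there is $f_1\in G(U_{<0.2})$ with $f_1(\Delta)\subset U_{>0.1}$. The component $Z'$ of $f_1(Z)\cap U_{>0.1}$ containing $\Lambda$ contains all the chosen balls, and so $\mu(Z')>\mu(C)$. A second push, compactly supported in $U_{>0.1}$, sends $C$ into $\Lambda$. By Lemma \ref{lemma:Correction}\ref{item:Fill} again, there is $f_2\in G(U_{>0.1})$ with $f_2(C)\subseteq Z'$. The element $h=f_2^{-1}f_1g$ then satisfies $h(Y)\cap C=\emptyset$.

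As $h$ has compact support, there is $a\in(0.1,0.9)$ with $h(U_{<a})\subseteq U_{<0.9}$. Let $\chi$ be a homeomorphism with compact support in $U_{<a}$ that sends a neighbourhood of $Y$ off $\supp h$. Then, $h\chi^{-1}h^{-1}\chi$ has compact support in $U_{<0.9}$ and agrees with $h$ near $Y$. By Lemma \ref{lemma:Correction}\ref{item:Germ}, some $f_3\in G(U_{<0.9})$ agrees with $h$ near $Y$. Thus, $f_4=f_3^{-1}h$ lies in $G(U_{>0.1})$, and $g=f_1^{-1}f_2f_3f_4$.
\end{proof}

\begin{RestateTwo}
Suppose that $d\geq 3$, and let $G$ be the group of volume- and orientation-preserving homeomorphisms of $S^d$. Then, there exist an integer $k$ and words $W_1,W_2,\dots$ in $k$ letters such that for every sequence $(g_n)$ in $G$, there is $t\in G^k$ with $g_n=W_n(t)$ for all $n$.
\end{RestateTwo}
\begin{proof}
Fix three distinct points $p_0,p_1,p_2\in S^d$ and write $G_j=G(S^d\setminus\{p_j\})$. Given $g\in G$, pick $j\in\{1,2\}$ with $g(p_0)\neq p_j$. By \ref{fact:Disc} and Lemma \ref{lemma:Correction}\ref{item:Germ}, some element of $G_j$ agrees with $g$ near $p_0$. Hence, $G=G_2G_1G_0$.

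Normalise $\mu$ to have mass one. Collapsing the boundary of $[0,1]^d$ and using \ref{fact:OU}, we obtain a continuous map $[0,1]^d\rightarrow S^d$ that restricts to a measure-preserving homeomorphism from $(0,1)^d$ onto $S^d\setminus\{p_j\}$. This map is uniformly continuous. It therefore follows from Lemma \ref{lemma:BoundedFragmentation} that for every $\varepsilon>0$, we have $G=G(U_1)\cdots G(U_L)$ for some open sets $U_i$ of diameter less than $\varepsilon$.

For each $n$, apply this with a Lebesgue number of the cover $\{\gamma(\beta_n)\mid\gamma\in\langle D\rangle\}$. We find that $m_n$ and the $\gamma_{n,i}$ in \eqref{eq:Fragmentation} can be chosen independently of $g_n$. Fix an expression of each $\gamma_{n,i}$ as a word in $D$, and replace $f_{n,i}$ in \eqref{eq:Fragmentation} by the word $w_{n,i}$ of Lemma \ref{lemma:Sequence}. This gives the word $W_n$.
\end{proof}

\section{Examples}\label{section:Examples}

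We now go through the consequences for various manifolds. Together, they will prove Corollary \ref{cor:Classification}.

\subsection{Spheres}
An element $g$ of infinite order in a group is \emph{distorted} if there is a finite subset $S$, with $g\in\langle S\rangle$, such that $|g^n|_S/n\to0$, where $|\cdot|_S$ denotes the word length. The next corollary is deduced from Theorem \ref{thm:Spheres} exactly as in \cite{CalegariFreedman} and its appendix.

\begin{cor}\label{cor:Distortion}
Let $G$ be the group of volume- and orientation-preserving homeomorphisms of $S^d$, with $d\geq3$. Then, every element of infinite order of $G$ is distorted in $G$, and every action of $G$ by isometries on a metric space has bounded orbits.
\end{cor}
\begin{proof}
Let $L_n$ be the length of $W_n$. Given $g\in G$, apply Theorem \ref{thm:Spheres} to $g_n=g^{nL_n}$ and add $g$ to the generators. We obtain a finite set $S$ with $|g^{nL_n}|_S\leq L_n$, so $g$ is distorted, by subadditivity.

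If a point $x$ had an unbounded orbit, we could choose $g_n$ moving $x$ by more than $nL_n$. However, $g_n=W_n(t)$ moves $x$ by at most $cL_n$, where $c$ is the largest displacement of $x$ under an entry of $t$.
\end{proof}

No continuity is assumed in the second statement. In dimension two it is false, as Le Roux and Mann observe in \cite{LeRouxMann}.

\subsection{Other manifolds of dimension at least three}
In these dimensions, the mass flow is the only obstruction.

\begin{cor}\label{cor:MassFlow}
Suppose that $d\geq3$. A countable subgroup $\Lambda\leq\Homeo_0(M,\mu)$ is contained in a finitely generated subgroup of $\Homeo_0(M,\mu)$ if and only if $\theta(\Lambda)$ is finitely generated.
\end{cor}
\begin{proof}
The condition is necessary because subgroups of finitely generated abelian groups are finitely generated. If it holds, then $\Lambda$ is generated by $\Lambda\cap\K(M)$ and a finite set, and Theorem \ref{thm:Schreier} applies.
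\end{proof}

\begin{example}\label{ex:Betti}
If $d\geq 3$ and $H_1(M;\RR)=0$, then $\Homeo_0(M,\mu)$ has the Schreier property, and so it is not the union of an increasing sequence of proper subgroups. This covers simply connected manifolds and rational homology spheres. If $H_1(M;\RR)\neq0$, in any dimension $d\geq2$, then the image of $\theta$ is an uncountable abelian group. It has a countable subgroup that is not finitely generated, so $\Homeo_0(M,\mu)$ does not have the Schreier property.
\end{example}

\subsection{Surfaces}
Our last examples show that the hypothesis $d\geq3$ cannot be dropped. They rest on a general observation.

\begin{prop}\label{prop:Perfect}
A connected Polish group with the Schreier property is perfect.
\end{prop}
\begin{proof}
The abelianisation inherits the Schreier property, so all its countable subgroups are finitely generated. It is therefore itself finitely generated, and in particular countable. The commutator subgroup is thus an analytic subgroup of countable index. It is not meagre, so it is open by Pettis's theorem, and it must be the whole group by connectedness.
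\end{proof}

\begin{example}\label{ex:TwoSphere}
The connected Polish group $\Homeo_0(S^2,\mu)$ is not perfect \cite{CGHS}, so it does not have the Schreier property. Together with Example \ref{ex:Betti}, this proves Corollary \ref{cor:Classification}.
\end{example}

\begin{rem}
We do not know whether the analogue of Corollary \ref{cor:MassFlow} holds on $S^2$ once $\theta$ is replaced by the abelianisation map. Our argument does not adapt, since Lemma \ref{lemma:ThreeCells} uses the fact that a ball with holes is simply connected.
\end{rem}

\end{document}
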